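\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\bL{{\mathbb L}}
\def\bU{{\mathbb U}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\GL{{\rm GL}}
\def\eps{\varepsilon}
\def\sm{\smallsetminus}

\title{Feynman motives and tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a shift by two in the index, the filtration that
tree-width induces on the point counts of graph hypersurfaces. With
coefficients in $\Q(\bL)$ and away from finitely many primes, the span of the
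graphs of tree-width at most $k$ contains all tree-shaped fiber products of
varieties of dimension at most $\binom k2-3$, and is contained in the span of
such products in dimension $\binom{k+1}2$. Primitive log divergent graphs
suffice. Tree-width four already gives all curves, surfaces and threefolds over
$\Q$. Tree-width three, the first case after the series-parallel graphs, gives
all number fields, all hyperelliptic curves and all hypersurfaces with separated
variables. We deduce that operations on three vertices obey no finite
deletion-contraction recursion, and that it is undecidable whether a linear
recursion built from them stays of Tate type.
\end{abstract}

\maketitle

\section{Introduction}

The multiple zeta values found in Feynman integrals \cite{BK} suggested that the
motives of graph hypersurfaces (see \cite{BEK}) should be mixed Tate, and led
Kontsevich to conjecture that the number of their points over $\F_q$ is a
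polynomial in $q$. Belkale and Brosnan \cite{BB} proved that these counting
functions instead span those of all schemes, once certain polynomials in $q$ are
inverted. Their graphs are cones over complements of incidence graphs, and the
proof gives no information about graphs that can be assembled from small pieces
along small sets of vertices.

Aluffi and Marcolli \cite{AM} asked at which stage of such an inductive assembly
the motives stop being mixed Tate. They proved a deletion--contraction relation
for the class $\bU(\Gamma)$ of the hypersurface complement, and showed that for
the operation of multiplying an edge it closes into a recursion by $3\times3$
matrices. This settles the series-parallel graphs, which are the graphs of
tree-width at most two; see also \cite{AMQ}. Brown \cite{Br} and Brown--Schnetz
\cite{BS} proved that the class remains Tate for vertex-width at most three,
that is, for graphs built along a linear chain of three-vertex cuts. In the
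other direction there are the non-polynomial examples of \cite{Do}, \cite{Sch}
and the K3 surface found at vertex-width four in \cite{BS}. To our knowledge,
there has been no description of what graphs of a given tree-width can produce.

In this paper we give one. Let $\cG_k$ be the $\Q(\bL)$-span of the counting
functions $\bU(\Gamma)$ of graphs of tree-width at most $k$. Let $\cS_r$ be the
span of the iterated fiber products, along a tree, of schemes over $\Q$ of
dimension at most $r$. Our main result, Theorem \ref{main}, is that for $k\geq3$
$$ \cS_{\binom k2-3}\ \subset\ \cG_k\ \subset\ \cS_{\binom{k+1}2}\ \subset\ \cG_{k+2}. $$
Thus a cut through $k$ vertices carries about $\binom k2$ algebraic parameters,
and there is essentially no other constraint. In particular, every irreducible
constituent of the $\ell$-adic cohomology of a smooth projective curve, surface
or threefold over $\Q$ occurs, up to a Tate twist, in a graph of tree-width at
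most four.

We define the two filtrations in \S\ref{FiltSec}. There we also use
deletion--contraction to show that $\cG_k$ is spanned by primitive log divergent
graphs, the ones that have a period in four dimensions. In \S\ref{NullSec} we
express the point counts through null separated configurations in a quadratic
space of dimension $2d$, continued to $q^d=0$. This gives the upper bound, and it
attaches to a graph with $k$ marked vertices a function of $k$ points.

We study three marked vertices in \S\ref{ThreeSec}. Our second main result,
Theorem \ref{three}, shows that $\cG_3$ contains every number field, every
hyperelliptic curve, and every hypersurface $P_1(y_1)+\cdots+P_n(y_n)=0$. So the
Tate property fails as soon as the three-vertex cuts are allowed to branch. The
lower bound for all $k$ is proved in \S\ref{UnivSec}.

In \S\ref{RecSec} we return to recursions. The Tutte polynomial is computed by a
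finite recursion at every tree-width \cite{No}, and so is the $c_2$ invariant of
a recursive family at a fixed prime \cite{CY}. We show that for $\bU$ no finite
recursion exists on three vertices, and that no algorithm decides whether a
linear recursion of graphs of tree-width three stays of Tate type.

Several ingredients have precedents. Bilinear incidence schemes and
interpolation by auxiliary vertices are used in \cite{BB}, and Gauss sums relate
graph hypersurfaces to quadrics in \cite{Sch}. The algebra of graphs with marked
vertices is the one used in the theory of graph homomorphisms \cite{Lo}.
The exchange of coordinates in Proposition \ref{good} follows the idea of
\cite{MP}, and the encoding of words in \S\ref{RecSec} is that of \cite{Pa}.

Our statements concern linear combinations of counting functions, outside a
finite set of primes that depends on the identity at hand. We make no claim
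about the periods themselves, and we do not bound the valence of the vertices.

\section{Motivic Feynman rules and tree-width}\label{FiltSec}

\subsection{Counting functions}

Schemes are of finite type over $\Q$, and constructible sets and Zariski
closures are taken over $\Q$. We identify two functions of a prime power $q$ if
they agree for {\em almost all} $q$, that is, for all $q$ prime to some fixed
integer. In particular $q$ is odd, and a scheme $X$ has a well defined counting
function $[X]:q\mapsto\#X(\F_q)$. The field $R=\Q(\bL)$ acts on functions through
$\bL=q$. The indicator of a set $U$ is $1_U$, and the indicator of a condition is
written in square brackets.

For a connected graph $\Gamma$ let $\Psi_\Gamma=\sum_T\prod_{e\notin T}t_e$, the
sum being over spanning trees, and let $L_\Gamma(y)$ be the Laplacian with edge
weights $y_e$, with one row and column removed. Put
$$ \bU(\Gamma)=\#\{t\in\F_q^{E(\Gamma)}:\Psi_\Gamma(t)\neq0\},\qquad
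\kappa(\Gamma)=\#\{y\in\F_q^{E(\Gamma)}:\det L_\Gamma(y)\neq0\}. $$
Both are taken to be zero on disconnected graphs. Each of the two is an integer
combination of values of the other on minors of $\Gamma$ (\cite{St}; see the
proof of Proposition 2.1 in \cite{BB}).

\subsection{Two filtrations}

A tree decomposition of $\Gamma$ is a tree whose nodes carry sets of vertices,
the bags, such that every edge lies in a bag and the bags containing a given
vertex form a nonempty subtree. The tree-width is at most $k$ if the bags can be
chosen of size at most $k+1$. This property passes to minors.

A {\em tree diagram} is a finite tree with a scheme at each node and a morphism,
in either direction, along each edge. Its limit is the scheme of compatible
tuples of points.

\begin{defn}
The space $\cG_k$ is the $R$-span of the $\bU(\Gamma)$, or equivalently of the
$\kappa(\Gamma)$, for $\Gamma$ of tree-width at most $k$. The space $\cS_r$ is the
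$R$-span of the counting functions of limits of tree diagrams of schemes of
dimension at most $r$.
\end{defn}

Rooting the tree gives a second description of $\cS_r$. It consists of the
functions on a point that arise from constants by linear combinations, products,
pullbacks $\varphi^*$ and sums over fibers $\varphi_!$, for morphisms $\varphi$
between schemes of dimension at most $r$. The limits themselves have unbounded
dimension: for instance $\cS_2$ contains all fiber powers of the universal
elliptic curve over a modular curve.

\subsection{Primitive graphs}

A graph is {\em primitive} if $\#E=2\#V-2$, and $\#E'\leq2\#V'-3$ for every proper
subgraph with at least one edge. Wheels are primitive. Two operations preserve
primitivity \cite{BJ}. One replaces an edge $xy$ by the graph $H_1=K_4\sm xy$. The
other, an {\em extension} at $xy$, removes this edge and joins a new vertex to
$x$, $y$ and a third vertex.

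\begin{lem}\label{host}
For $k\geq3$, every connected graph of tree-width at most $k$ is a minor of a
primitive graph of tree-width at most $k$.
\end{lem}

\proof It is enough to treat a $k$-tree $T$, that is, a graph built from $K_k$ by
repeatedly joining a new vertex to a $k$-clique. Along with $T$ we build a
primitive graph, a tree decomposition of it with bags of size at most $k+1$, and
a partition of its vertices into connected branch sets indexed by $V(T)$. Each
$k$-clique of $T$ will have a {\em port}. This is a set $P$ of $k$ vertices in a
common bag, one from each branch set of the clique, together with a reserved edge
inside $P$. Different ports reserve different edges. We start with the wheel with
$k$ spokes, take the rim as $P$, put the hub in the branch set of a rim vertex, and
reserve one rim edge.

Let $xy$ be reserved in $P$ and let $u\in P$ be a third vertex. Extend at $xy$ by a
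vertex $w$ joined to $x,y,u$, create the bag $P\cup\{w\}$, put $w$ in the branch set
of $x$, and replace $x$ by $w$ in $P$. We may now reserve both $wy$ and $wu$. With
this move we can duplicate a port, and bring its reserved edge between any two of
its branch sets. By giving up duplicates we obtain permanent edges between all
branch sets of the clique.

To add a vertex to $T$, take a duplicate of the relevant port. Repeat the move,
each time with the previous $u$ as $x$ and with a new $u$, until the reserved edges
form a path through all of $P$. Extend once more at an edge of this path, and let
the new vertex $w$ be a new branch set. The bag $P\cup\{w\}$ now has $k+1$ edges
available for reservation. Some of them avoid any given vertex of $P$, and at most
one joins two given vertices. By Hall's theorem we can assign distinct edges to
the $k$ sets $(P\cup\{w\})\sm\{x\}$, $x\in P$. These are the ports of the new
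cliques.
\endproof

\begin{prop}\label{prim}
For $k\geq3$, the space $\cG_k$ is spanned by the $\bU(\Gamma)$ with $\Gamma$
primitive of tree-width at most $k$.
\end{prop}

\proof Write $\Psi_\Gamma=t_eF+G$, and let $\Gamma[H]$ be obtained by replacing $e$
with a connected graph $H$ with two marked vertices $x,y$. Then
$\Psi_{\Gamma[H]}=\Psi_{H'}F+\Psi_HG$, where $H'$ is $H$ with $x$ and $y$
identified. By homogeneity, the number of zeros of $\alpha F+\beta G$ is the same
for all $\alpha,\beta\neq0$. Hence
\begin{equation}\label{twoterm}
\bU(\Gamma[H])=h_1\,\bU(\Gamma)+h_2\,\bU(\Gamma\sm e)+h_3\,\bU(\Gamma/e),
\end{equation}
where $h(H)=(h_1,h_2,h_3)$ depends only on $H$, and the last term is zero if $e$
is a loop. A single edge has $h=(1,0,0)$, a subdivision multiplies $\bU$ by $q$,
and a double edge has $h=(q-2,q-1,q)$ by Proposition 5.2 of \cite{AM}.

Take $H=H_1$, and let $\Gamma$ be an edge, a loop and a double edge. The left side
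of \eqref{twoterm} is then $q^4(q-1)$, $q^2(q-1)(q^2-1)$ and $q^2(q-1)(q^3-1)$. The
first two values follow from the rules just recalled, and the third is the number
of invertible symmetric $3\times3$ matrices. Solving the three equations gives
$$ h(H_1)=q(q-1)\,(q^2-1,\ q^2-1,\ q). $$
Let $e'$ be the edge of $H_1$ that avoids $x$ and $y$, and let $H_2$ be $H_1$ with
$e'$ replaced by $H_1$. The same rules show that $(h_2,h_3)$ equals $q^2(q-1,q)$ for
$H_1\sm e'$ and $(2q(q-1)^2,q^2)$ for $H_1/e'$. Applying \eqref{twoterm} at $e'$, we
find that modulo $(1,0,0)$ and $h(H_1)$
$$ h(H_2)\equiv q^3(q-1)\,\bigl(0,\ (q-1)^2(q+3),\ q^3\bigr). $$
So the vectors of an edge, of $H_1$ and of $H_2$ are a basis of $R^3$, and deletion
and contraction are $R$-linear combinations of these three substitutions. The
substitutions preserve primitivity and the bound on tree-width. Now apply Lemma
\ref{host}.
\endproof

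\section{Graph hypersurfaces and null configurations}\label{NullSec}

\subsection{Position space over a finite field}

Let $V=\F_q^d\oplus\F_q^d$, with the quadratic form $Q(u,v)=u\cdot v$, and put
$z=q^d$. Let $\psi$ be a nontrivial additive character and $\chi$ the quadratic
character of $\F_q$. A placement of the vertices of a graph in $V$ is {\em null} if
$Q(x_i-x_j)=0$ for every edge $ij$. Let $\langle\Gamma\rangle$ be
$z^{1-\#V(\Gamma)}$ times the number of null placements modulo translation. Then
\begin{equation}\label{corank}
\langle\Gamma\rangle=q^{-\#E(\Gamma)}\sum_y z^{\,{\rm corank}\,L_\Gamma(y)} .
\end{equation}
Indeed, write each edge condition as $q^{-1}\sum_{y_e}\psi(y_eQ(x_i-x_j))$. The sum
over placements becomes the $d$-th power of
$\sum_{u,v}\psi(u^tL_\Gamma v)=q^{\#V(\Gamma)-1+{\rm corank}\,L_\Gamma}$. Thus, for
fixed $q$, $\langle\Gamma\rangle$ is a polynomial in $z$ with constant term
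$q^{-\#E(\Gamma)}\kappa(\Gamma)$.

For points $x_1,\dots,x_b\in V$ we call $s_{ij}=Q(x_i-x_j)$ their {\em distances}.
Their Gram matrix is $G=\bigl((s_{1i}+s_{1j}-s_{ij})/2\bigr)_{2\leq i,j\leq b}$. Its
determinant $\Delta$ is symmetric in the points, and is $1$ if $b=1$. For
$t\in\F_q^b$, let $\Delta'$ be the Gram determinant after adding a point at
distances $t_1,\dots,t_b$, and put
$$ K(x;t)=z^{-1}\#\{w\in V: Q(w-x_i)=t_i\text{ for all }i\}. $$

\begin{lem}\label{spheres}
We have $K=K_0+zK_1$, where $K_1$ is $0$ or $q^{-j}$, and $K_0$ is $0$, $\pm q^{-j}$
or $\pm(q-1)q^{-j}$, with exponents $0\leq j\leq b$. The term $K_0$ depends only on
$(s,t)$, and $K_0\neq0$ is a constructible condition. If $\Delta\neq0$, then
$K_1=q^{-b}$ and
\begin{equation}\label{K0}
K_0=\begin{cases}
\eps\,q^{-(b+1)/2}\,(q[\Delta'=0]-1) & b\text{ odd},\\[1mm]
\chi((-1)^{b/2}\Delta')\,q^{-b/2} & b\text{ even},
\end{cases}
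\end{equation}
where $\eps=\chi((-1)^{(b-1)/2}\Delta)$.
\end{lem}

\proof Assume $x_1=0$. We have
$zq^bK=\sum_{\alpha}\sum_w\psi\bigl(\sum_i\alpha_i(Q(w-x_i)-t_i)\bigr)$. If
$\sum\alpha_i=0$, the sum over $w$ vanishes unless $\alpha$ lies in the space
$\Lambda=\{\sum\alpha_i=0,\ \sum\alpha_ix_i=0\}$. These terms give
$K_1=q^{-b}\sum_{\alpha\in\Lambda}\psi(\sum\alpha_i(s_{1i}-t_i))$. Otherwise write
$\alpha=\tau\beta$ with $\sum\beta_i=1$. Completing the square in $w$ gives
$$ K_0=q^{-b}\sum_{\tau\neq0}\ \sum_{\sum\beta_i=1}\psi(\tau\Phi(\beta)),\qquad
\Phi=\sum_{i<j}\beta_i\beta_js_{ij}-\sum_i\beta_it_i . $$
In the coordinates $\beta_2,\dots,\beta_b$ the quadratic part of $\Phi$ is $-G$, say
of rank $j$. The sum vanishes if $\Phi$ is not constant along the radical of $G$.
Otherwise $\Phi$ is a translate of $-G$ minus a constant $\gamma$. Let $\delta$ be the
determinant of $G$ modulo its radical. The quadratic Gauss sum, whose square is
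$\chi(-1)q$, gives
\begin{equation}\label{K0gen}
K_0=\begin{cases}
\chi((-1)^{j/2}\delta)\,q^{-1-j/2}\,(q[\gamma=0]-1) & j\text{ even},\\[1mm]
\chi((-1)^{(j+1)/2}\delta\gamma)\,q^{-(j+1)/2} & j\text{ odd}.
\end{cases}
\end{equation}
If $\Delta\neq0$, then $\Lambda=0$, $j=b-1$, $\delta=\Delta$ and
$\gamma=\Delta'/\Delta$.
\endproof

\subsection{The upper bound}

\begin{prop}\label{upper}
For every $k$, we have $\cG_k\subset\cS_{\binom{k+1}2}$.
\end{prop}

\proof The {\em type} of $(x_1,\dots,x_b)$ consists of the space $\Lambda$ above and
the quadratic form $Q(\sum\alpha_ix_i)$ on $\{\sum\alpha_i=0\}/\Lambda$. Types are
the points of a disjoint union $T_b$ of vector bundles over Grassmannians. The part
with $\dim\Lambda=\nu$ has dimension $\binom b2-\binom{\nu+1}2$. After stratifying
its source, forgetting the last point is a morphism $T_{b+1}\to T_b$.

We count the points $w$ that extend a given tuple to a given type lying over its
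type. If the new type has a relation involving $w$, there is exactly one.
Otherwise the new type only prescribes the distances $t$ and requires $w$ to lie
outside the affine span. The number is then $zK(x;t)$ minus the number of solutions
inside the span, which are cut out by linear equations and one quadratic equation.
By diagonalizing as in Lemma \ref{spheres}, on each stratum of a stratification of
$T_{b+1}$ this number has the form $c+c'\chi(h)$, with $c,c'\in R[z]$ and $h$ a
unit. The function $1+\chi(h)$ is the pushforward of $1$ from a double cover.

Now compute $\langle\Gamma\rangle$ from the leaves of a tree decomposition to a root
bag with one vertex. Adding a vertex to a bag is a pullback, an edge is the
indicator of a closed subscheme, joining two branches is a product, and removing a
vertex from a bag is a pushforward with the weight just found. Hence
$\langle\Gamma\rangle$ is a Laurent polynomial in $z$ with coefficients in
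$\cS_{\binom{k+1}2}$. Take the constant term in \eqref{corank}.
\endproof

\subsection{Networks}

Fix $k\geq3$. A {\em $k$-network} is a graph with $k$ distinct ordered terminals,
which has a tree decomposition with bags of size at most $k+1$ and all terminals in
one bag. It defines a function of $(x_1,\dots,x_k)\in V^k$: the number of null
placements with the terminals at these points, divided by $z$ for each other
vertex.

Let $\cO=R[z]_{(z)}$ be the ring of rational functions of $z$ that are regular at
$z=0$, and let $\cN_k$ be the $\cO$-span of the functions of $k$-networks. Identities
in $\cN_k$ are required for almost all $q$, and for all $d$ that are large in terms
of $q$. Gluing along the terminals shows that $\cN_k$ is an algebra. It is stable
under permutations, and contains $\cN_3$ placed on any three terminals. It is also
stable under {\em integration}: place elements of $\cN_k$ on $k$-element subsets of
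$\{x_1,\dots,x_k,w\}$, multiply them, and apply $z^{-1}\sum_w$. This uses one new bag
of size $k+1$.

Let $W=\A^m$, $m=\binom k2$, be the space of distances $s$. Let $W_0\subset W$ be the
open cone where all subsets of the $k$ points have nonzero Gram determinant.

\begin{defn}
The $R$-algebra $\cA_k$ consists of the functions $F$ of $q$ and $s\in W(\F_q)$ such
that $x\mapsto F(s(x))$ lies in $\cN_k$.
\end{defn}

For example $[s_{ij}=0]\in\cA_k$. The elements of $\cA_k$ are invariant under scaling
of $s$, since $V$ has similitudes of every ratio.

\begin{lem}\label{interp}
Suppose that $f\in\cN_k$ takes its values in a finite subset of $\cO$, and let $U$ be
the set where $f$ has a given residue modulo $z$. Then $1_U\in\cN_k$. If the residue
is nonzero, then $1_U/f\in\cN_k$.
\end{lem}

\proof Let $c_i$ be the values. Evaluation at $f$ maps $\cO[T]/\prod(T-c_i)$ to
$\cN_k$. By the Chinese remainder theorem this ring is a product indexed by the
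residues of the $c_i$, and $T$ is a unit in the factors with nonzero residue.
\endproof

Let $C\subset W$ be constructible, and let $t:C\to\A^k$ be given by rational
functions. We say that $t$ is {\em pinned} if the indicator of its graph is a product
of elements of $\cA_k$, evaluated on $k$-element subsets of $\{x_1,\dots,x_k,w\}$. We
then write $\varphi(s)$ for the distances of $(x_1,\dots,x_{k-1},w)$.

\begin{lem}\label{pin}
If $t$ is pinned, then $1_C\,K(x;t(s))\in\cN_k$. Moreover, with
$C'=\{s\in C:K_0\neq0\}$, we have $1_{C'}\cdot F\circ\varphi\in\cA_k$ for all
$F\in\cA_k$.
\end{lem}

\proof Integration gives $1_CK$ and $1_CK\cdot F\circ\varphi$. Apply Lemma
\ref{interp} to the first of these.
\endproof

\begin{lem}\label{close}
Let $F\in\cA_k$ be supported where the Gram determinants of $(x_1,\dots,x_j)$ are
nonzero for all $j$. Write $F=\sum c_if_i$, with $c_i\in\cO$ and $f_i$ the function
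of a network $\Gamma_i$. Then
$$ \sum_ic_i(0)\,q^{-\#E(\Gamma_i)}\kappa(\Gamma_i)=\mu\sum_s\eps(s)F(s), $$
where $\pm\mu$ is a power of $q$ depending only on $k$, and $\eps=1$ for even $k$. In
particular, a function $n(q)$ lies in $\cG_k$ provided that $n1_\ell\in\cA_k$ for
every punctured rational line $\ell\subset W_0$ through the origin.
\end{lem}

\proof Sum over $x_2,\dots,x_k$ and divide by $z^{k-1}$. This gives
$\sum c_i\langle\Gamma_i\rangle$ on one side. On the other, $F(s)$ is weighted by the
product of the kernels $K$ for $b=1,\dots,k-1$. For fixed $q$ this is an identity of
rational functions of $z$, and we set $z=0$. In \eqref{K0} the characters for $b=2i$
and $b=2i+1$ cancel, which proves the formula. For the last statement choose $\ell$
on which $(-1)^{(k-1)/2}\Delta$ is a square if $k$ is odd.
\endproof

\section{Operations on three vertices}\label{ThreeSec}

\subsection{Lines}

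For $k=3$ write $(a,b,c)=(s_{13},s_{23},s_{12})$ and
$$ \lambda=-4\Delta=(c-a-b)^2-4ab,\qquad N=\{\lambda\neq0\},\qquad\eps=\chi(\lambda). $$
The three triangles through a fourth point $w$ have distances $(a,t_1,t_3)$,
$(b,t_2,t_3)$ and $(c,t_1,t_2)$.

The star with three edges has the function $K(x;0)$. On $N$ its residue is
$-\eps q^{-2}$ or $\eps(q-1)q^{-2}$. Off $N$ the residue is $0$, $\pm q^{-1}$ or
$1-q^{-1}$, by \eqref{K0gen}. So $1_N$ and $\eps$ lie in $\cA_3$ by Lemma
\ref{interp}. On $N$ the residue $K_0$ in \eqref{K0} is never zero, and it detects
whether $\Delta'=0$. Hence, if $t$ is pinned over $C$, then
\begin{equation}\label{pin3}
1_{C\cap N}\cdot F\circ\varphi\in\cA_3\quad(F\in\cA_3),\qquad
1_{C\cap N}\,[\Delta'=0]\in\cA_3 .
\end{equation}

\begin{lem}\label{lines}
For every rational linear form $\ell(a,b,c)$, we have $1_N[\ell=0]\in\cA_3$.
\end{lem}

\proof Put $r_\rho(a,b,c)=[a\neq0][b=\rho a][c=0]$, and let $\Theta$ be the set of
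$\rho\in\Q^*$ with $r_\rho\in\cA_3$. It contains $1$, because
$r_1=[a\neq0][c=0][\lambda=0]$, and it is stable under inversion by symmetry. For
$\rho\neq1$ the support of $r_\rho$ lies in $N$. We apply \eqref{pin3} to four
products, with $\rho,\sigma\in\Theta$.

(i) The product $r_1(a,t_3,t_1)\,r_\rho(t_3,b,t_2)$ gives
$1_N[a\neq0][b=\rho a]\in\cA_3$. In particular $[a=b=c\neq0]\in\cA_3$.

(ii) The product $r_\rho(a,t_1,t_3)\,r_\sigma(t_1,t_2,c)\,r_1(t_2,b,t_3)$ gives
$\rho\sigma\in\Theta$.

(iii) The product $[a=t_1=t_3\neq0]\,r_1(t_1,t_2,c)\,[b\neq0][\lambda(b,t_2,t_3)=0]$
gives $4\in\Theta$, since $\lambda(b,a,a)=b(b-4a)$.

(iv) Let $\rho\neq1$ and take $r_\rho(a,t_1,t_3)[t_2=0]$. When $t_2=t_3=0$ we have
$$ \Delta'=-\tfrac b4\bigl((t_1-a)(t_1-c)+t_1b\bigr). $$
With $t_1=\rho a$ this gives
\begin{equation}\label{tangent}
1_N\,[ab\neq0]\,\Bigl[c=\rho a+\frac{\rho}{\rho-1}\,b\Bigr]\in\cA_3 .
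\end{equation}
Multiplying by $[c=0]$, we get $1-\rho\in\Theta$.

Thus $\Theta$ is a group containing $4$, $-3$ and $3/4$, hence $-1$. It is stable
under $\rho\mapsto1-\rho$ for $\rho\neq1$. So $\Theta\cup\{0\}$ is a field, and
$\Theta=\Q^*$.

The product $r_{\rho_1}(a,t_1,t_3)\,r_{\rho_2}(b,t_2,t_3)$ now shows that
$1_N[ab\neq0]F(\rho_1a,\rho_2b,c)$ lies in $\cA_3$ for all $F\in\cA_3$ and
$\rho_1,\rho_2\in\Q^*$. The line in \eqref{tangent} meets $\lambda=0$ only where
$b=(\rho-1)^2a$. Rescaling it, we obtain for all $\alpha,\beta\in\Q^*$
$$ 1_N\,[ab\neq0]\,[c=\alpha a+\beta b]\,[\beta b\neq(\rho-1)\alpha a]\in\cA_3 . $$
Taking the union over two values of $\rho$ removes the last factor, and the points
with $ab=0$ are supplied by the functions $r_\rho$. Forms $\ell$ with a zero
coefficient are covered by (i) and by edges.
\endproof

\subsection{Linear substitutions and inversions}

Here $k\geq3$ is arbitrary. A rational map $\varphi$ of $W$ is {\em admissible} at
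$p\in W(\C)$ if there is a constructible set $U\ni p$ in its domain such that
$1_U\cdot F\circ\varphi\in\cA_k$ for all $F\in\cA_k$. If $\varphi$ is admissible at $p$
and $\varphi'$ at $\varphi(p)$, then $\varphi'\varphi$ is admissible at $p$.

Let $e,e'$ be two pairs of terminals with one terminal in common. A {\em step}
replaces $s_e$ by $\alpha s_e+\beta s_{e'}$, with $\alpha,\beta\in\Q$, and fixes the
other coordinates.

\begin{lem}\label{step}
A step is admissible at every point of $W_0$. For $k=3$, it is admissible at every
point of $N$ with $s_{e'}\neq0$.
\end{lem}

\proof Let $e=\{2,k\}$ and $e'=\{1,k\}$. For $\tau\in\Q^*$ put
\begin{equation}\label{pins}
t_k=\tau s_{1k},\qquad t_i=s_{ik}\quad(i\neq2,k),\qquad
t_2=\alpha s_{2k}+\beta t_k/\tau .
\end{equation}
Each equation is a linear relation in one of the triangles $(x_i,x_k,w)$. By Lemma
\ref{lines}, $t$ is pinned over the set where these triangles have $\lambda\neq0$, and
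$\varphi$ is the given step. At a given point $p$, only $t_k$ depends on $\tau$. Each
$\lambda$ is monic quadratic in $t_k$. If $p\in W_0$, then $\Delta'$ is also quadratic
in $t_k$, with leading coefficient $-1/4$ times the Gram determinant of
$(x_1,\dots,x_{k-1})$. So for all but finitely many $\tau$ these quantities are
nonzero at $p$, and $K_0\neq0$ by \eqref{K0}. Apply Lemma \ref{pin}.
\endproof

\begin{prop}\label{linear}
Let $g\in\GL_m(\Q)$. Then $g$ is admissible at $p$ whenever $p$ and $gp$ lie in
$W_0$. For $k=3$, we have $1_N\cdot F\circ g\in\cA_3$ for all $F\in\cA_3$.
\end{prop}

\proof Every elementary matrix is a step or a commutator of steps. By the $LDU$
decomposition, a general $g$ is therefore a product of invertible steps of a fixed
pattern, with parameters that are rational functions of $g$ over $\Q$. Consider the
pairs $(g,p)$ for which this factorization is defined, and $p$ and its images under
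all partial products lie in $W_0$. They form a nonempty open set
$\Omega\subset\GL_m\times W$, and a rational $g$ is admissible at $p$ if
$(g,p)\in\Omega$.

The images of $\Omega$ under $(g,p)\mapsto p$ and $(g,p)\mapsto gp$ contain a common
dense open set $W_1$. If $p$ and $gp$ lie in $W_1$, then $(h,p)\in\Omega$ and
$(gh^{-1},hp)\in\Omega$ are nonempty open conditions on $h$. Some rational $h$
satisfies both, so $g$ is admissible at $p$.

Any $p\in W_0$ is moved into $W_1$ by steps of the same pattern with general rational
parameters. The intermediate points stay in $W_0$, because they do so when every step
is the identity. Such a sequence is admissible in both directions. Applying this to
$p$ and to $gp$ proves the first statement.

Let $k=3$. Any nonzero point is moved into $N$, and then into $W_0$, by adding general
multiples of a nonzero coordinate to the other two in turn. By Lemma \ref{step} the
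inverse steps are admissible, and so are the steps themselves if the point was in
$N$. Hence $g$ is admissible at every point of $N$. By Noetherian induction finitely
many of the sets $U$ cover $N$, and we conclude by inclusion--exclusion.
\endproof

\begin{cor}\label{inversion}
The inversion $s_e\mapsto s_{e'}^2/s_e$ is admissible at every point of $W_0$. For
$k=3$, it is admissible at every point of $N$ with $s_es_{e'}\neq0$.
\end{cor}

\proof The form $c^2-\tau^2ab$ is linearly equivalent to $\lambda$, so
$1_N[c^2=\tau^2ab]\in\cA_3$ by Proposition \ref{linear}. Repeat the proof of Lemma
\ref{step}, with $\tau^2s_{2k}t_2=t_k^2$ as the last equation of \eqref{pins}.
\endproof

\subsection{Graphs of tree-width three}

Let $\cB$ be the algebra of functions $F(a,b,c)$ such that $1_N\cdot F\circ g\in\cA_3$
for all $g\in\GL_3(\Q)$. It is stable under $\GL_3(\Q)$, and it contains $\cA_3$ by
Proposition \ref{linear}. We identify a function $f(x,y)$ on the affine plane with
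$[a\neq0]f(b/a,c/a)$.

\begin{lem}\label{plane}
If $f(x,y)$ lies in $\cB$, then so do
$$ [x\neq0]f(1/x,y),\qquad [y\neq0]f(x/y,y),\qquad \sum_{x\in\F_q}f(x,y). $$
\end{lem}

\proof Let $\iota(x,y)=(1/x,y)$ and $D=\{x\neq0\}\cap N\cap\iota^{-1}N$. Let $g$ be a
translation in $y$, which commutes with $\iota$. Corollary \ref{inversion}, applied to
$1_N\cdot f\circ g$, gives $1_D\cdot(f\circ\iota)\circ g\in\cA_3$, and also
$1_D\in\cA_3$. Since $\lambda\cdot(\lambda\circ\iota)$ is monic of degree four in $y$,
five translates of $D$ cover $\{x\neq0\}$. Inclusion--exclusion gives the first claim.
Exchanging $a$ and $c$ sends $f$ to $[y\neq0]f(x/y,1/y)$, and combining this with the
inversion of $y$ gives the second.

For the third, assume first that $f\in\cA_3$, and integrate
$r_1(a,t_1,t_3)f(t_1,t_2,c)$. For $t_3=0$ and $t_1=a$ we have
$\Delta'=-a(t_2-b)^2/4$. On $N$, the result is therefore
$$ (zq^{-3}-\eps q^{-2})\sum_xf(x,y)+\eps q^{-1}f . $$
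The elements $zq^{-3}\pm q^{-2}$ are units of $\cO$, so $1_N\sum_xf\in\cA_3$. The sum is
invariant under translations in $x$, and three such translates of $N$ cover the
plane. Hence $\sum_xf\in\cB$. The same covering writes any $f\in\cB$ as a sum of three
translates in $x$ of elements of $\cA_3$.
\endproof

\begin{thm}\label{three}
Let $P_1,P_1',\dots,P_n,P_n'$ be polynomials in one variable over $\Q$, and let
$\gamma\in\Q$. Let $X\subset\A^{2n}$ be defined by the equations $P_i(y_i)=P_i'(x_i)$
together with either
$$ x_1+\cdots+x_n=\gamma\qquad\text{or}\qquad x_1\cdots x_n=\gamma\neq0 . $$
Then $[X]$ is an $R$-linear combination of the $\bU(\Gamma)$ of primitive graphs of
tree-width three. In particular this holds for every hypersurface
$P_1(y_1)+\cdots+P_n(y_n)=0$, for the spectrum of every number field, and for every
elliptic curve and every hyperelliptic curve $y^2=P(x)$ over $\Q$.
\end{thm}

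\proof We have $[x=P(y)]\in\cB$ for every polynomial $P$. This follows by induction on
the degree from Lemma \ref{plane} and the identity
$$ [x=yP(y)+\gamma]=[y\neq0]\,[(x-\gamma)/y=P(y)]+[y=0][x=\gamma]. $$
Multiplying by this function and summing over one variable, we see that the functions
of one variable in $\cB$ are stable under $P^*$ and $P_!$. By Lemma \ref{plane} they are
also stable under the convolutions $\sum_yf(x-y)f'(y)$ and $\sum_{y\neq0}f(x/y)f'(y)$.
The number $[X]$ is the value at $\gamma$ of a convolution of the functions
$(P_i')^*(P_i)_!1$. So the constant $[X]$ lies in $\cB$. Lemmas \ref{lines} and
\ref{close} give $[X]\in\cG_3$, and Proposition \ref{prim} applies. Finally, different
models of a curve differ by schemes of dimension zero.
\endproof

The multiplicative case, with the equations $y_i^j=x_i^{\alpha_i}(1-x_i)^{\beta_i}$,
gives the varieties that carry hypergeometric motives.

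\section{Universality at a given tree-width}\label{UnivSec}

Fix $k\geq3$, and put $n=m-1$ and $r=m-3$. We choose linear coordinates $(u,y,x)$ on
$W$, with $y=(y_1,\dots,y_{n-1})$, and identify $\A^n$ with $\{u=1\}$. A function on
$\A^n$ is extended to $W$ by scale invariance, and by zero where $u=0$. Let
$\pi(u,y,x)=(u,y,0)$.

\subsection{Germs of network functions}

For $p\in W(\C)\sm\{0\}$, let $\cA_p$ be the set of functions $F$ with the following
property. There are $g\in\GL_m(\Q)$ with $gp\in W_0$, and a constructible set $U\ni p$,
such that $1_U\circ g^{-1}$ and $(1_UF)\circ g^{-1}$ lie in $\cA_k$. By Proposition
\ref{linear}, every $g$ with $gp\in W_0$ will then do, for a suitable $U$. So $\cA_p$ is
an algebra, and it depends only on the Zariski closure of $p$ over $\Q$.

\begin{lem}\label{pull}
In each of the following cases, $F\in\cA_{\varphi(p)}$ implies $F\circ\varphi\in\cA_p$,
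with a set $U$ contained in the domain of $\varphi$.
\begin{enumerate}
\item The map $\varphi$ is linear and invertible.
\item The map $\varphi$ is linear of corank one, and $\varphi(p)\neq0$.
\item In some linear coordinates $\varphi$ replaces a coordinate $x$ by $\ell^2/x$,
where $\ell$ is another coordinate, and $x\ell\neq0$ at $p$.
\end{enumerate}
\end{lem}

\proof The first case holds by definition. For the others it suffices to write
$g'\varphi=\varphi_0g$, where $g,g'\in\GL_m(\Q)$, the map $\varphi_0$ is a step or an
inversion, and $gp$ and $\varphi_0gp$ lie in $W_0$.

In case (2), choose $g$ general among the maps that send $\ker\varphi$ to the
$s_e$-axis. Then $gp\in W_0$, since $p\notin\ker\varphi$. Let $\varphi_0$ be the step
$s_e\mapsto\beta s_{e'}$ with $\beta$ general. The maps $\varphi$ and $\varphi_0g$ have
the same kernel, so $g'$ exists.

In case (3), let $g$ be given by $s_e=\gamma x$ and $s_{e'}=\ell$, and by the remaining
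coordinates shifted by multiples of $\ell$. Let $g'$ be the same with $\gamma^{-1}$ in
place of $\gamma$. For general constants, $gp$ is a general point of the hyperplane
$s_{e'}=\ell(p)$, so both $gp$ and its inversion lie in $W_0$.
\endproof

\begin{lem}\label{closed}
If $Y\subset\A^n$ is closed of dimension at most $r$, then $1_Y\in\cA_p$ for all
$p\in\A^n(\C)$.
\end{lem}

\proof The hyperplane $s_e=s_{e'}$ meets $W_0$. Moving any rational hyperplane to it by
a general $g$, Lemma \ref{lines} shows that its indicator lies in every $\cA_p$.

Next, the conclusion of Lemma \ref{pull} holds for $x\mapsto x+P(y)$, for every
polynomial $P$. Indeed, $P$ is a linear combination of powers of rational affine
functions $\ell(y)$ that do not vanish at $p$. The maps $x\mapsto\ell^{\pm2}x$ are
products of the inversions $x\mapsto1/x$ and $x\mapsto\ell^2/x$. Conjugating the affine
map $x\mapsto x+\gamma\ell^i$, for $i=0,1$, by $x\mapsto\ell^{2j}x$ gives
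$x\mapsto x+\gamma\ell^{2j+i}$. A further conjugation by a general translation in $x$
leaves this map unchanged, and ensures that $x\neq0$ wherever an inversion is applied.

It follows that $[x+P(y)=0]\in\cA_{\pi(p)}$. Pulling back by $\pi$ gives
$[P(y)=0]\in\cA_p$. After a linear change of coordinates, $\cA_p$ therefore contains the
indicator of every closed cylinder in a rational direction. As $Y$ has codimension at
least two, a general line through a point outside $Y$ misses the projective closure of
$Y$. So $Y$ is an intersection of finitely many such cylinders.
\endproof

We will use the following consequence, which we call {\em locality}. If the closure of
$p\in\A^n(\C)$ has dimension at most $r$, then membership in $\cA_p$ depends only on the
restriction of a function to any constructible set containing $p$.

\begin{lem}\label{push}
Let the closure $Y$ of $p\in\A^n(\C)$ have dimension at most $r$, and let $F\in\cA_p$.
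Then $\pi_!(1_{Y^\circ}F)\in\cA_{\pi(p)}$ for all sufficiently small dense open sets
$Y^\circ\subset Y$.
\end{lem}

\proof Write $g'\pi=\varphi_0g$ as in Lemma \ref{pull}(2), where $\varphi_0$ is the step
$s_{2k}\mapsto\beta s_{1k}$. By Lemma \ref{closed}, $H=(1_{Y^\circ}F)\circ g^{-1}$ lies in
$\cA_k$ when $Y^\circ$ is small. It suffices to show that $(\varphi_0)_!H\in\cA_k$.

Let $s$ be the distances of $(x_1,\dots,x_k)$ and $s'$ those of $(x_1,\dots,x_{k-1},w)$.
Impose $s_{2k}=\beta s_{1k}$, and impose the equations \eqref{pins} except the one for
$t_2$. Then $s=\varphi_0(s')$, and $s'$ determines all distances among the $k+1$ points.
As in Lemma \ref{step}, choose $\tau$ so that at $s'=gp$ we have $\Delta'\neq0$, and
$\lambda\neq0$ for all triangles $(x_i,x_k,w)$. Shrink $Y^\circ$ so that these
conditions, and $s,s'\in W_0$, hold on the support of $H$. Integrating $H(s')$ times the
indicators of our equations gives
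\begin{equation}\label{weighted}
\sum_{s':\ \varphi_0(s')=s}H(s')\,K(x;t)\ \in\ \cN_k .
\end{equation}
It remains to remove the factor $K$, which is given by \eqref{K0}.

If $k$ is odd, then $K=zq^{-k}-\eps(s)q^{-(k+1)/2}$. On $W_0$ the sign $\eps(s)$ is
determined by the residue of the star function $K(x;0)$. By Lemma \ref{interp}, some
element of $\cN_k$ agrees with $1/K$ on $W_0$, and we multiply \eqref{weighted} by it.

If $k$ is even, then $K$ depends only on $\Delta'$, which is symmetric in the $k+1$
points. Exchanging the roles of $x_k$ and $w$, the same configuration is the one pinned
over $s'$ by \eqref{pins} for the step $\varphi_0$. So $K$ agrees on the support of $H$
with the kernel of that step, and $H/K\in\cN_k$ by Lemmas \ref{interp} and \ref{pin}.
Use $H/K$ in place of $H$ in \eqref{weighted}.
\endproof

\subsection{Arbitrary morphisms}

For a locally closed $C\subset\A^n$ of dimension at most $r$, let $\cF(C)$ be the algebra
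of functions on $C$ whose extension by zero lies in $\cA_p$ for all $p\in C(\C)$. By
locality, membership can be tested on the pieces of a stratification.

\begin{prop}\label{good}
For every morphism $\varphi:C\to C'$ between such varieties, we have
$\varphi^*\cF(C')\subset\cF(C)$ and $\varphi_!\cF(C)\subset\cF(C')$.
\end{prop}

\proof Call $\varphi$ good if this holds. Inclusions and restrictions of affine
automorphisms are good. So are compositions of good morphisms and inverses of good
isomorphisms.

Restrictions of $\pi$ are good as well. For the pullback this is Lemma \ref{pull}(2). For
the pushforward, let $F\in\cF(C)$, and let $p'\in C'(\C)$ have closure $Y'$. By Noetherian
induction, cut $C\cap\pi^{-1}(Y')$ into finitely many pieces $Y^\circ$ as in Lemma
\ref{push}. Those that dominate $Y'$ contribute elements of $\cA_{p'}$. The others
contribute zero on a dense open subset of $Y'$. Locality gives $\pi_!F\in\cA_{p'}$.

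In general, by Noetherian induction, it suffices to show that a dominant morphism of
irreducible varieties is good on a dense open set. Let $L$ be the function field of $C$.
An $n$-tuple of generators of $L$ embeds a dense open subset of $C$ in $\A^n$. Call two
tuples equivalent if the birational map between these embeddings is good on a dense open
set. Linear changes give equivalent tuples. If $n-1$ entries already generate $L$, the
remaining entry can be replaced by $0$, and hence by any element of $L$.

Now take two generating tuples and apply a general linear change to each. Since
$n-1\geq\dim C+1$, any $n-1$ of the resulting $2n$ elements generate $L$: the first
$\dim C$ of them are a transcendence basis, and the next is a primitive element. We can
therefore exchange the entries one at a time, and all generating tuples are equivalent.

Finally, choose $\dim C'+1$ generators of the function field of $C'$, and complete them to
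generators of $L$ by $\dim C-\dim C'+1$ further elements. This uses at most $r+2=n$
entries, and we set the others equal to zero. In these embeddings $\varphi$ is a
composition of coordinate projections.
\endproof

\begin{thm}\label{main}
For every $k\geq3$,
$$ \cS_{\binom k2-3}\ \subset\ \cG_k\ \subset\ \cS_{\binom{k+1}2}\ \subset\ \cG_{k+2}, $$
and $\cG_k$ is spanned by primitive graphs. In particular, the counting function of every
scheme over $\Q$ of dimension at most $\binom k2-3$ is an $R$-linear combination of the
$\bU(\Gamma)$ of primitive graphs of tree-width at most $k$.
\end{thm}

\proof A reduced scheme $X$ of dimension at most $r$ can be cut into pieces isomorphic to
locally closed subvarieties of $\A^n$. Define $\cF(X)$ piece by piece. By Proposition
\ref{good}, these algebras do not depend on the choices, and they are stable under
pullback and pushforward. They contain the constants in $R$ by Lemma \ref{closed}. Hence
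$\cS_r\subset\cF(\{p\})$ for a rational point $p$. The point $gp$ can be any rational point
of $W_0$, so $\cF(\{p\})\subset\cG_k$ by Lemma \ref{close}. The second inclusion is
Proposition \ref{upper}. The third follows from the first, because
$\binom{k+1}2\leq\binom{k+2}2-3$. The statement on primitive graphs is Proposition
\ref{prim}.
\endproof

The theorem has a consequence for individual graphs.

\begin{cor}\label{galois}
Let $X$ be smooth and projective over $\Q$, with $[X]\in\cG_k$ and $k\geq3$. Then every
irreducible constituent of the Galois representation
$H^i(X_{\overline\Q},\overline\Q_\ell)$ occurs, up to a Tate twist, in the compactly
supported cohomology of the hypersurface complement of a single primitive graph of
tree-width at most $k$. Tree-width three suffices for all irreducible Artin
representations and all elliptic curves, and tree-width four for all $X$ of dimension at
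most three.
\end{cor}

\proof Clear denominators to get $P(q)[X]=\sum P_j(q)\bU(\Gamma_j)$, with $P\neq0$ and the
$\Gamma_j$ primitive. By the trace formula and the Chebotarev theorem, the same relation
holds in the Grothendieck group of $\ell$-adic representations. This group is a free
${\mathbb Z}[\bL^{\pm1}]$-module on the irreducible representations up to Tate twist. By
purity, the given constituent has a nonzero coefficient in the class of $X$. It therefore
has a nonzero coefficient for some $\Gamma_j$.
\endproof

\section{Recursion relations}\label{RecSec}

Formula \eqref{twoterm} says that every graph attached at two vertices acts as a
combination of three basic ones. This accounts for the $3\times3$ matrices of \cite{AM}.
We show that three vertices behave very differently. For $3$-networks $A$ and $C$, write
$A\cup C$ for the graph obtained by identifying their terminals, and extend
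$\bU(A\cup C)$ bilinearly.

We may work with $\kappa$ in place of $\bU$. Indeed, under $y_e=1/t_e$ the passage from
$\bU$ to $\kappa$ removes the value $t_e=0$ and adds $t_e=\infty$. This is the substitution
of the vector $h=(1,1,-1)$ at every edge. By the proof of Proposition \ref{prim}, it is an
$R$-linear combination of the substitutions of an edge, of $H_1$ and of $H_2$. These
commute with gluing and preserve $3$-networks.

\begin{prop}
There is no finite set of $3$-networks $A_1,\dots,A_j$ such that every $3$-network $A$
satisfies $\bU(A\cup C)=\sum_i\gamma_i\,\bU(A_i\cup C)$ for all $3$-networks $C$, with
functions $\gamma_i(q)$ that depend only on $A$.
\end{prop}

\proof The indicators of $j+1$ distinct punctured rational lines in $W_0$ lie in $\cA_3$.
Apply Lemma \ref{close} to their pairwise products. We obtain $j+1$ linear combinations of
networks whose matrix of pairings is diagonal and invertible for almost all $q$. The
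assumed relations would bound its rank by $j$.
\endproof

A {\em gluing} is a graph $B$ with three input and three output vertices, not necessarily
disjoint, such that attaching any $3$-network at the inputs gives a $3$-network on the
outputs. A {\em linear recursion} consists of $R$-linear combinations $A$ and $C$ of
$3$-networks, and an $R$-linear combination $B$ of gluings. Its terms are the functions
$\bU(B^jA\cup C)$ for $j\geq1$. We say that a term is of Tate type if it lies in $R$.

\begin{thm}
No algorithm decides whether all terms of a given linear recursion are of Tate type.
\end{thm}

\proof Let $(u_i,v_i)$ be finitely many pairs of nonempty words in the digits $1,2$. Let
$n_j$ be the number of sequences with $u_{i_1}\cdots u_{i_j}=v_{i_1}\cdots v_{i_j}$. It is
undecidable whether all $n_j$ vanish \cite{Po}. Write $\bar u$ for the value of a word $u$
in base $3$, and put
$$ g_i(x,y)=\bigl(3^{|u_i|}x-\bar u_i,\ 3^{|v_i|}y-\bar v_i\bigr). $$
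Nonempty products of these maps send the origin to points with $x,y<0$. Such points lie
in $N$, because $\lambda=(y-1-x)^2-4x$, and so does the origin.

The operator $F\mapsto\sum_i1_N\cdot F\circ g_i^{-1}$ on $\cA_3$ was constructed from
permutations of terminals, multiplications by fixed elements of $\cN_3$, and integrations.
It is therefore induced by an $\cO$-linear combination $B$ of gluings. One can compute $B$,
by enumerating the factorizations into steps and the parameters $\tau$ until the sets $U$
cover $N$. Fix an elliptic curve $X$, and let $A$ and $C$ represent the elements
$[x=y=0]$ and $\eps\,[x=y]\,[X]$ of $\cA_3$.

Set $z=0$ in all coefficients, and absorb into them a factor $q^{-1}$ for each edge. By
Lemma \ref{close}, for every $j\geq1$
$$ \kappa(B^jA\cup C)=\mu\,(q-1)\,n_j\,[X]. $$
As in Corollary \ref{galois}, $[X]\notin R$. So all terms are of Tate type exactly when all
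$n_j$ vanish.
\endproof

Two questions remain open. We do not know whether $\cG_3$ contains every curve. Nor do we
know whether some fixed tree-width gives all schemes. By Theorem \ref{main}, the second
question no longer involves graphs: it asks whether the filtration $\cS_r$ becomes
stationary, which is an analog of Hilbert's thirteenth problem for counting functions.

\end{document}
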